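\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\crr}{cr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lb}{\overline{\mathcal{L}}}

\begin{document}

\title[The depth of multiple polylogarithms in one variable]{Quadrangular polylogarithms and the depth of multiple polylogarithms in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
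In this paper we study how far the depth of a multiple polylogarithm in one variable can be lowered when arbitrary rational functions are allowed as arguments. Goncharov's depth conjecture predicts that, modulo products, such a function of weight $2k\geq4$ has depth at most $k-1$, which is one less than the general bound of Rudenko. We prove this prediction for every $k$. As a consequence, the largest depth occurring in weight $n\geq3$ is exactly $\lfloor(n-1)/2\rfloor$. The main tool is a cancellation in the quadrangulation formula for polygons with repeated vertices.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n_1,\dots,n_d$, the multiple polylogarithm of weight $n=n_1+\cdots+n_d$ and depth $d$ is the series
\[
\Li_{n_1,\dots,n_d}(a_1,\dots,a_d)=\sum_{0<m_1<\cdots<m_d}\frac{a_1^{m_1}\cdots a_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}.
\]
The \emph{multiple polylogarithms in one variable} are the functions
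\[
\Li_{n_1,\dots,n_d}(x):=\Li_{n_1,\dots,n_d}(1,\dots,1,x)=(-1)^dI(0;1,\{0\}^{n_1-1},\dots,1,\{0\}^{n_d-1};x),
\]
that is, the iterated integrals on $\mathbb{P}^1\setminus\{0,1,\infty\}$. Modulo products, a multiple polylogarithm is often a linear combination of multiple polylogarithms of smaller depth with other arguments. Goncharov's depth conjecture \cite[Conjecture 7.6]{Gon} describes when this happens: a linear combination of multiple polylogarithms should have depth at most $d$ exactly when its $d$-th iterated truncated cobracket vanishes.

In weight $2k$, the $(k-1)$-th iterated truncated cobracket takes values in the degree $k$ part of the cofree Lie coalgebra on the dilogarithms. There is only one dilogarithm on $\mathbb{P}^1\setminus\{0,1,\infty\}$, and the cofree Lie coalgebra on one element vanishes in degree $k\geq2$. The conjecture therefore predicts that every $\Li_{n_1,\dots,n_d}(x)$ of weight $2k\geq4$ has depth at most $k-1$. The earlier results closest to this prediction are the following.
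\begin{itemize}
\item Rudenko \cite[Theorem 1.1]{Rud} proved that every multiple polylogarithm of weight $n$ has depth at most $\lfloor n/2\rfloor$.
\item For $k=2$ the prediction is classical (see \cite{Kol}), and the whole conjecture is known in weight four \cite{Gan,GR}. For $k=3$ it follows from the work of Matveiakin--Rudenko \cite{MR} and Charlton \cite{Cha} on weight six and depth three.
\item Charlton--Gangl--Radchenko \cite{CGR} reduced the Nielsen polylogarithms $\Li_{1,\dots,1,m}(x)$ of weight $n$ to depth about $n/3$ by the six symmetries of $\mathbb{P}^1\setminus\{0,1,\infty\}$. For general indices these symmetries do not give the prediction for any $k\geq3$ (Remark \ref{rem:sym}).
\end{itemize}

We have two aims. The first is to prove the prediction in all weights. We work in the Lie coalgebra $\cL(F)$ of multiple polylogarithms over a field $F$ of characteristic zero, with its depth filtration $\cD_\bullet$. This is the setting of \cite{MR,Cha}.

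\begin{thm}\label{thm:main}
Let $k\geq2$ and $x\in F$. Then $I(0;a_1,\dots,a_{2k};x)\in\cD_{k-1}\cL_{2k}(F)$ for all $a_1,\dots,a_{2k}\in\{0,1\}$. In particular, every multiple polylogarithm in one variable of weight $2k$ has depth at most $k-1$.
\end{thm}

The second is to show that the resulting bound cannot be improved in any weight.

\begin{thm}\label{thm:sharp}
Let $n\geq3$ and let $t$ be an indeterminate. The least $d$ such that $\cD_d\cL_n(F(t))$ contains all $\Li_{n_1,\dots,n_r}(t)$ of weight $n$ is $\lfloor(n-1)/2\rfloor$.
\end{thm}

Theorem \ref{thm:main} settles the one-variable case of the depth conjecture in weight $2k$ and depth $k$. We do not prove the conjecture for functions of several variables.

Let us outline the proof. We attach to a walk of length $2k$ on the triangle $\{0,1,\infty\}$ the iterated integral whose $i$-th form has its poles at the two ends of the $i$-th step. Modulo lower depth, this integral is the quadrangular polylogarithm of the polygon formed by the walk and the point $x$. Rudenko's quadrangulation formula expresses it by functions of depth $k$, many of which have an argument equal to $1$, and such functions are not known to have lower depth in general. We show that they cancel if the walk has an isolated backtrack at an odd position. The reason is that a certain derivation of a free algebra is central. Since the rest of the walk is arbitrary, these relations leave only one function, and this function is a product.

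Section \ref{sec:QLi} collects the facts we use about $\cL(F)$ and recalls the quadrangulation formula (Theorem \ref{thm:Rud}). Section \ref{sec:repeated} treats polygons with repeated vertices (Propositions \ref{prop:cancel} and \ref{prop:backtrack}). Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:main}. Two routine lemmas are proved in Appendix \ref{sec:app}.

\subsection{Notations.}
All fields have characteristic zero and all vector spaces are over $\Q$. We use noncommuting symbols $e_a$ $(a\in F)$ and put
\[
e_\infty:=0,\qquad R_a:=(1-e_a)^{-1}=\sum_{m\geq0}e_a^m\qquad(a\in F\cup\{\infty\}).
\]
The degree $m$ part of a noncommutative series $f$ is written $f_{(m)}$. A \emph{proper shuffle} is a shuffle product $u\shuffle v$ of two nonempty words.

\section{Quadrangular polylogarithms modulo lower depth}\label{sec:QLi}

\subsection{Correlators and the depth filtration}

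Let $\cL(F)=\bigoplus_{n\geq1}\cL_n(F)$ be the Lie coalgebra of multiple polylogarithms \cite[\S2]{MR}; see also \cite[\S2]{Cha} and \cite{CMRR}. The space $\cL_n(F)$ is spanned by the correlators $\Cor(x_0,\dots,x_n)$ with $x_i\in F$. They are cyclically symmetric and vanish when all $x_i$ are equal. We have $\cL_1(F)=F^\times\otimes\Q$, where $\Cor(x_0,x_1)$ is the class of $x_0-x_1$, and the cobracket is
\begin{equation}\label{eq:cobracket}
\Delta\Cor(x_0,\dots,x_n)=\sum_{\mathrm{cyc}}\sum_{i=1}^{n-1}\Cor(x_0,x_1,\dots,x_i)\wedge\Cor(x_0,x_{i+1},\dots,x_n).
\end{equation}
We regard $\Cor$ as a linear map on words by $\Cor(e_{x_0}\cdots e_{x_n}):=\Cor(x_0,\dots,x_n)$. Iterated integrals and multiple polylogarithms are the elements
\begin{align}
I(x_0;x_1,\dots,x_n;x_{n+1})&:=\Cor(x_1,\dots,x_{n+1})-\Cor(x_0,\dots,x_n),\label{eq:I}\\
\Li_{n_0;n_1,\dots,n_d}(a_1,\dots,a_d)&:=(-1)^dI(0;\{0\}^{n_0},y_0,\{0\}^{n_1-1},\dots,y_{d-1},\{0\}^{n_d-1};y_d),\label{eq:Li}
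\end{align}
where $n_0\geq0$, $a_i\in F^\times$, $y_0=1$ and $y_i=a_1\cdots a_i$. We omit $n_0$ when it is $0$. For $n\geq2$, the subspace $\cD_d\cL_n(F)$ is spanned by the elements \eqref{eq:Li} of weight $n_0+\cdots+n_d=n$ and depth at most $d$.

The next proposition lists standard properties of $\cL(F)$, which can be found in the references above. Part (4) is the known implication in the depth conjecture \cite[Proposition 4.1]{MR}.

\begin{prop}\label{prop:std}
Let $n\geq2$.
\begin{enumerate}
\item $\Cor(ax_0+b,\dots,ax_n+b)=\Cor(x_0,\dots,x_n)$ for $a\in F^\times$ and $b\in F$.
\item $\Cor(e_x(u\shuffle v))=0$ for $x\in F$ and every proper shuffle $u\shuffle v$.
\item For $y\in F\cup\{\infty\}$ there is a linear map $\Sp_{t\to y}:\cL_n(F(t))\to\cL_n(F)$ such that
\[
\Sp_{t\to y}\Cor(x_0,\dots,x_n)=\Cor(x_0(y),\dots,x_n(y))
\]
whenever the values $x_i(y)$ are finite and not all equal.
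\item In the Lie algebra dual to $\cL(F)$, every iterated bracket of $d+1$ homogeneous elements of weight at least two vanishes on $\cD_d\cL_n(F)$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:depth}
For $n\geq2$, the space $\cD_d\cL_n(F)$ is spanned by the correlators with at most $d+1$ nonzero entries. The maps $\Sp_{t\to y}$ preserve $\cD_d$.
\end{lem}

We now fix $k\geq2$ and put
\[
\Lb(F):=\cL_{2k}(F)/\cD_{k-1}\cL_{2k}(F).
\]
Let $\Q[F^\times]$ be the vector space with basis $[a]$ $(a\in F^\times)$, and write $[a_1|\cdots|a_k]$ for $[a_1]\otimes\cdots\otimes[a_k]$. We define a linear map
\[
\Phi:\Q[F^\times]^{\otimes k}\to\Lb(F),\qquad\Phi[a_1|\cdots|a_k]:=\Li_{k;1,\dots,1}(a_1,\dots,a_k).
\]
The elements \eqref{eq:Li} satisfy the quasi-shuffle relations \cite[\S3]{Rud}, whose contracted terms have lower depth. Hence
\begin{equation}\label{eq:stuffle}
\Phi(u\shuffle v)=0\quad\text{for every proper shuffle }u\shuffle v.
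\end{equation}

\begin{lem}\label{lem:sp}
The following hold in $\Lb(F)$, for every $y\in F\cup\{\infty\}$.
\begin{enumerate}
\item A correlator whose entries take at most two values is zero.
\item Let $w$ be a word of length $2k+1$ in $e_t$ and $e_a$ $(a\in F)$. Then $\Sp_{t\to y}\Cor(w)=\Cor(w|_{e_t\to e_y})$.
\item Let $a_1,\dots,a_k\in F(t)^\times$. If some $a_i$ has a zero or a pole at $y$, then $\Sp_{t\to y}\Phi[a_1|\cdots|a_k]=0$. Otherwise it equals $\Phi[a_1(y)|\cdots|a_k(y)]$.
\end{enumerate}
\end{lem}

Lemmas \ref{lem:depth} and \ref{lem:sp} are proved in Appendix \ref{sec:app}.

\subsection{The quadrangulation formula}

\begin{defn}\label{def:Q}
For $0\leq j\leq k$ and $x_0,\dots,x_{2j+1}\in F\cup\{\infty\}$, we put
\[
Q(x_0,\dots,x_{2j+1}):=\Cor\Bigl(\bigl((e_{x_0}-e_{x_1})R_{x_1}(e_{x_2}-e_{x_3})R_{x_3}\cdots(e_{x_{2j}}-e_{x_{2j+1}})R_{x_{2j+1}}\bigr)_{(2k+1)}\Bigr)\in\Lb(F).
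\]
\end{defn}

For finite points, expanding the product shows that $Q$ is the class of the quadrangular polylogarithm $\mathrm{QLi}_{2k}$ of \cite[\S5.1]{Rud} and \cite[\S3.2]{MR}. By Lemma \ref{lem:sp} (2), $Q$ is compatible with substitution: if every $x_i$ lies in $F\cup\{\infty,t\}$, then $\Sp_{t\to y}$ simply replaces $t$ by $y$ in $Q(x_0,\dots,x_{2j+1})$.

Let $B$ and $W$ be disjoint finite subsets of $F$, whose elements we call black and white. Put $\varepsilon(y)=1$ for $y\in B$ and $\varepsilon(y)=-1$ for $y\in W$. A \emph{polygon} is a sequence $P=(x_0,\dots,x_{2j+1})$ in $B\cup W$ whose colours alternate. Its vertices need not have distinct values. A \emph{cell} is a polygon with four vertices.

\begin{defn}
A \emph{cell function} with values in a vector space $A$ is a map $h$ from the set of cells to $A$ such that
\begin{equation}\label{eq:rot}
h(y_1,y_2,y_3,y_0)=-h(y_0,y_1,y_2,y_3).
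\end{equation}
For a polygon $P=(x_0,\dots,x_{2j+1})$, we define $T_h(P)\in A^{\otimes j}$ by $T_h(P)=1$ if $j=0$, and otherwise by
\[
T_h(P)=\sum_{\substack{0<r<s<2j+1\\ r\ \mathrm{odd},\ s\ \mathrm{even}}}h(x_0,x_r,x_s,x_{2j+1})\otimes\bigl(T_h(x_0,\dots,x_r)\shuffle T_h(x_r,\dots,x_s)\shuffle T_h(x_s,\dots,x_{2j+1})\bigr).
\]
\end{defn}

Thus $T_h(P)$ is a sum over the quadrangulations of $P$, i.e., over its dissections into $j$ cells by noncrossing diagonals. Each quadrangulation contributes a sum of tensors whose factors are, in some order, the values of $h$ on its cells. Every diagonal of a quadrangulation joins two vertices of opposite colours.

The cross-ratio gives a cell function $h_0$ with values in $\Q[F^\times]$:
\[
h_0(y_0,y_1,y_2,y_3):=\varepsilon(y_0)\bigl[\crr(y_0,y_1,y_2,y_3)^{\varepsilon(y_0)}\bigr],\qquad
\crr(y_0,y_1,y_2,y_3):=\frac{(y_0-y_1)(y_2-y_3)}{(y_1-y_2)(y_3-y_0)}.
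\]
Rudenko's quadrangulation formula expresses the quadrangular polylogarithm of a $(2j+2)$-gon by multiple polylogarithms of depth at most $j$. As in \cite{MR,Cha}, we use it in $\cL(F)$ and only modulo lower depth.

\begin{thm}[{\cite[Theorem 1.2]{Rud}}]\label{thm:Rud}
Let $1\leq j\leq k$, and let $x_0,\dots,x_{2j+1}\in F$ be algebraically independent over $\Q$. Colour $x_i$ black for even $i$ and white for odd $i$, and put $P=(x_0,\dots,x_{2j+1})$. Then
\[
Q(P)=\begin{cases}0&j<k,\\ \pm\Phi(T_{h_0}(P))&j=k.\end{cases}
\]
\end{thm}

The overall sign plays no role below.

\begin{prop}\label{prop:degenerate}
We have:
\begin{enumerate}
\item $Q(x_0,\dots,x_{2j+1})=0$ for $0\leq j<k$ and all $x_i\in F\cup\{\infty\}$.
\item $Q(P)=\pm\Phi(T_{h_0}(P))$ for every polygon $P=(x_0,\dots,x_{2k+1})$ with $x_0\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $j=0$ of (1) is Lemma \ref{lem:sp} (1). In the other cases, start from Theorem \ref{thm:Rud} with indeterminate vertices and substitute the given values one at a time. In (2), each cross-ratio is a quotient of products of differences between a black and a white vertex. These differences stay nonzero because $B\cap W=\emptyset$, so Lemma \ref{lem:sp} (3) applies to the right-hand side.
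\end{proof}

\section{Polygons with repeated vertices}\label{sec:repeated}

\subsection{Cells with three distinct values cancel}

A cell has cross-ratio $1$ if its black vertices or its white vertices coincide. We define two further cell functions by
\[
c(y_0,y_1,y_2,y_3):=\varepsilon(y_0)(\delta_{y_0,y_2}+\delta_{y_1,y_3})\in\Q,\qquad h_1:=h_0-c\cdot[1].
\]
According as the vertices of a cell take four, three or two values, the value of $h_1$ on it is that of $h_0$, is $0$, or is $-\varepsilon(y_0)[1]$.

\begin{prop}\label{prop:cancel}
For every polygon $P=(x_0,\dots,x_{2k+1})$ with $x_0\in B$, we have
\[
Q(P)=\pm\Phi(T_{h_1}(P)).
\]
\end{prop}

We prove this by means of derivations. Let $\mathcal{P}$ be the free $\Q$-algebra on symbols $X_{yz}$, where $y,z\in B\cup W$ have opposite colours. For a polygon $P=(x_0,\dots,x_{2j+1})$, put $X_P:=X_{x_0x_1}X_{x_1x_2}\cdots X_{x_{2j}x_{2j+1}}$.

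\begin{defn}
For a $\Q$-valued cell function $h$, we define a derivation $D_h$ of $\mathcal{P}$ by
\[
D_h(X_{yz}):=\sum_{u,v}h(y,u,v,z)X_{yu}X_{uv}X_{vz},
\]
where the sum is over all $u,v$ such that $(y,u,v,z)$ is a cell.
\end{defn}

These are Hamiltonian derivations for the necklace Lie algebra of a quiver \cite{BLB,Gin}. The following lemma is an instance of the known fact that traces of powers of the moment map are central in that Lie algebra \cite{CBEG}. We include the short proof.

\begin{lem}\label{lem:central}
$[D_c,D_h]=0$ for every $\Q$-valued cell function $h$.
\end{lem}

\begin{proof}
Put $\mu_y:=\varepsilon(y)\sum_zX_{yz}X_{zy}$. By \eqref{eq:rot},
\[
D_h(\mu_y)=\varepsilon(y)\sum_{u,v,z}\bigl(h(y,u,v,z)+h(u,v,z,y)\bigr)X_{yu}X_{uv}X_{vz}X_{zy}=0.
\]
The definition of $c$ gives $D_c(X_{yz})=\mu_yX_{yz}-X_{yz}\mu_z$. When we apply $D_c$ to $X_{yu}X_{uv}X_{vz}$, the terms containing $\mu_u$ and $\mu_v$ cancel. Therefore
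\[
D_cD_h(X_{yz})=\mu_yD_h(X_{yz})-D_h(X_{yz})\mu_z=D_hD_c(X_{yz}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:coefficient}
Let $h$ be an $A$-valued cell function, let $f_1,\dots,f_j$ be linear forms on $A$, and let $P=(x_0,\dots,x_{2j+1})$ be a polygon. Then $\langle f_1\otimes\cdots\otimes f_j,T_h(P)\rangle$ is the coefficient of $X_P$ in
\[
D_{f_j\circ h}\cdots D_{f_1\circ h}(X_{x_0x_{2j+1}}).
\]
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The first derivation produces
\[
\sum_{u,v}f_1\bigl(h(x_0,u,v,x_{2j+1})\bigr)X_{x_0u}X_{uv}X_{vx_{2j+1}}.
\]
By the Leibniz rule, the other $j-1$ derivations are distributed over the three factors in all possible ways, keeping their order. This operation is dual to the shuffle product of three words. Each factor $X_{yz}$ becomes a linear combination of monomials $X_{P'}$, where $P'$ is a polygon starting at $y$ and ending at $z$. The ways of writing $X_P$ as a product of three such monomials are indexed by the pairs $(r,s)$ in the definition of $T_h(P)$. The induction hypothesis now gives the claim.
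\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
Let $A\subset\Q[F^\times]$ be the finite-dimensional space spanned by $[1]$ and the values of $h_0$. For a linear form $f$ on $A$, we have
\[
D_{f\circ h_0}=D_{f\circ h_1}+f([1])D_c.
\]
By Lemma \ref{lem:central}, an iterated commutator of $k\geq2$ derivations of the form $D_{f\circ h_0}$ does not change when $h_0$ is replaced by $h_1$. By Lemma \ref{lem:coefficient}, the tensor $T_{h_0}(P)-T_{h_1}(P)$ is therefore annihilated by all Lie polynomials in linear forms on $A$. Hence it is a linear combination of proper shuffles \cite[Theorem 3.1]{Reu}. The claim follows from \eqref{eq:stuffle} and Proposition \ref{prop:degenerate} (2).
\end{proof}

\begin{rem}
For $k=2$ the cancellation can be seen directly. Writing $r_{ijlm}=\crr(x_i,x_j,x_l,x_m)$, we have
\[
T_{h_0}(x_0,\dots,x_5)=[r_{0345}|r_{0123}]-[r_{0145}|r_{1234}^{-1}]+[r_{0125}|r_{2345}].
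\]
If $x_2=x_4$, the last two terms become $-[r_{0125}|1]$ and $[r_{0125}|1]$.
\end{rem}

\subsection{Walks with an isolated backtrack}

Put $S:=\{0,1,\infty\}$.

\begin{defn}
A \emph{walk} of length $m$ is a sequence $\gamma=(p_0,\dots,p_m)$ in $S$ with $p_{i-1}\neq p_i$ for $1\leq i\leq m$. It has an \emph{isolated backtrack} at $i$, where $0<i<m$, if
\[
p_{i-1}=p_{i+1},\qquad p_{i-2}\neq p_i,\qquad p_{i+2}\neq p_i.
\]
Here a condition involving an index outside $\{0,\dots,m\}$ is omitted.
\end{defn}

\begin{prop}\label{prop:backtrack}
Suppose that a walk $(p_0,\dots,p_{2k})$ has an isolated backtrack at an odd index $i$. Then $Q(x,p_0,\dots,p_{2k})=0$ for every $x\in F$.
\end{prop}

\begin{proof}
Adjoin to $F$ seven indeterminates $\xi$ and $b_p,w_p$ $(p\in S)$. Put $B=\{\xi,b_0,b_1,b_\infty\}$ and $W=\{w_0,w_1,w_\infty\}$, and consider the polygon
\[
P=(x_0,\dots,x_{2k+1}):=(\xi,w_{p_0},b_{p_1},w_{p_2},\dots,b_{p_{2k-1}},w_{p_{2k}}).
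\]
By Proposition \ref{prop:cancel}, $Q(P)$ is a sum of contributions from the quadrangulations in which no cell takes exactly three values.

We claim that each such quadrangulation has a cell which does not contain $x_0$ and takes four values. Suppose not. Then every cell not containing $x_0$ takes exactly two values. Consider a diagonal joining $x_r$ and $x_s$ with $1\leq r<s$. All cells of the subpolygon $(x_r,\dots,x_s)$ take two values. Two neighbouring cells share a black and a white vertex, so they take the same two values. Thus the whole subpolygon takes only two values. It consists of at least four consecutive vertices, so if it contained $x_{i+1}=b_{p_i}$, we would have $p_{i-2}=p_i$ or $p_{i+2}=p_i$. Hence no such subpolygon contains $x_{i+1}$.

A diagonal ending at $x_{i+1}$ cannot end at $x_0$, since both vertices are black. It follows that no diagonal ends at $x_{i+1}$, and so $x_i,x_{i+1},x_{i+2}$ lie in one cell. Since $x_i=x_{i+2}$, this cell takes exactly two values, and it does not contain $x_0$ because $\xi$ occurs only once in $P$. The diagonal joining its vertices of smallest and largest index then cuts off a subpolygon as above which contains $x_{i+1}$. This contradiction proves the claim.

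Thus $Q(P)$ is a linear combination of elements $\Phi[a_1|\cdots|a_k]$, in each of which one argument has the form
\begin{equation}\label{eq:badcell}
\frac{(b_p-w_q)(b_{p'}-w_{q'})}{(w_q-b_{p'})(w_{q'}-b_p)}\qquad(p\neq p',\ q\neq q').
\end{equation}
As $S$ has three elements, the sets $\{p,p'\}$ and $\{q,q'\}$ meet. Now specialize $w_0\to b_0$, $w_1\to b_1$ and $w_\infty\to b_\infty$ in turn. At the first step whose index lies in $\{p,p'\}\cap\{q,q'\}$, exactly one of the four factors of \eqref{eq:badcell} vanishes. By Lemma \ref{lem:sp} (3), the term becomes zero at this step, if it has not done so earlier. Hence
\[
Q(\xi,b_{p_0},b_{p_1},\dots,b_{p_{2k}})=0.
\]
It remains to specialize $\xi\to x$ and $b_p\to p$ for $p\in S$.
\end{proof}

\section{The depth of multiple polylogarithms in one variable}\label{sec:main}

In this section we combine the relations of Proposition \ref{prop:backtrack} to prove Theorem \ref{thm:main}, and then we show that the bound is attained.

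\subsection{Weight $2k$ reduces to depth $k-1$}

Fix $x\in F$. Put $V:=\Q e_0\oplus\Q e_1$, and let $V^m$ be the span of the words of length $m$ in $e_0,e_1$. We define
\[
\Lambda:V^{2k}\to\Lb(F),\qquad\Lambda(w):=\Cor(e_xw).
\]
By \eqref{eq:I} and Lemma \ref{lem:sp} (1), the class of $I(0;a_1,\dots,a_{2k};x)$ is $\Lambda(e_{a_1}\cdots e_{a_{2k}})$. So we have to show that $\Lambda=0$.

Note that for each $q\in S$, the two elements $e_p-e_q$ with $p\in S\setminus\{q\}$ form a basis of $V$. For a walk $\gamma=(p_0,\dots,p_m)$ we put
\[
\delta(\gamma):=(e_{p_0}-e_{p_1})(e_{p_1}-e_{p_2})\cdots(e_{p_{m-1}}-e_{p_m})\in V^m.
\]
By induction on $m$, the elements $\delta(\gamma)$ with a prescribed value of $p_0$ span $V^m$. The same holds for a prescribed value of $p_m$.

\begin{lem}\label{lem:walk}
For every walk $\gamma=(p_0,\dots,p_{2k})$, we have $\Lambda(\delta(\gamma))=Q(x,p_0,\dots,p_{2k})$.
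\end{lem}

\begin{proof}
Let $0\leq j\leq k$ and $q_0,\dots,q_{2j}\in S$. In the definition of $Q(x,q_0,\dots,q_{2j})$, the terms coming from $e_{q_0}$ in the first factor $e_x-e_{q_0}$ vanish by Lemma \ref{lem:sp} (1). Thus
\begin{equation}\label{eq:QLambda}
Q(x,q_0,\dots,q_{2j})=\Lambda\Bigl(\bigl(R_{q_0}(e_{q_1}-e_{q_2})R_{q_2}\cdots(e_{q_{2j-1}}-e_{q_{2j}})R_{q_{2j}}\bigr)_{(2k)}\Bigr).
\end{equation}
By Proposition \ref{prop:degenerate} (1) and linearity, we obtain
\begin{equation}\label{eq:short}
\Lambda\bigl((R_{s_0}v_1R_{s_1}\cdots v_jR_{s_j})_{(2k)}\bigr)=0\qquad(j<k,\ s_0,\dots,s_j\in S,\ v_1,\dots,v_j\in V).
\end{equation}

Put $u_i:=e_{p_{i-1}}-e_{p_i}$ and $M:=R_{p_0}u_1R_{p_1}u_2\cdots u_{2k}R_{p_{2k}}$, so that $M_{(2k)}=\delta(\gamma)$. We have the resolvent identity
\begin{equation}\label{eq:resolvent}
R_{p_{i-1}}u_iR_{p_i}=R_{p_{i-1}}-R_{p_i}.
\end{equation}
Applying it for all odd $i$ gives
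\[
M=(R_{p_0}-R_{p_1})u_2(R_{p_2}-R_{p_3})u_4\cdots(R_{p_{2k-2}}-R_{p_{2k-1}})u_{2k}R_{p_{2k}}.
\]
Expand this product. The term $R_{p_0}u_2R_{p_2}\cdots u_{2k}R_{p_{2k}}$ contributes $Q(x,p_0,\dots,p_{2k})$ by \eqref{eq:QLambda}. In any other term, let $m$ be the largest index for which $R_{p_{2m-1}}$ is chosen. This term contains the factor $R_{p_{2m-1}}u_{2m}R_{p_{2m}}$. By \eqref{eq:resolvent}, it is a difference of two products as in \eqref{eq:short} with $j=k-1$, and so it contributes zero.
\end{proof}

Let $\Sigma\subset V^2$ be the span of $e_0^2$, $e_1^2$ and $e_0e_1+e_1e_0$.

\begin{lem}\label{lem:sym}
$\Lambda$ vanishes on $V^{2m}\,\Sigma\,V^{2k-2m-2}$ for $0\leq m\leq k-1$.
\end{lem}

\begin{proof}
We use induction on $m$. Write $S=\{p,q,r\}$ in any order, and put $u=e_p-e_q$ and $v=e_p-e_r$. Consider the walks of length $2k$ with
\[
(p_{2m-1},p_{2m},p_{2m+1},p_{2m+2},p_{2m+3})=(r,p,q,p,r),
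\]
where the first entry is omitted if $m=0$ and the last if $m=k-1$. They have an isolated backtrack at $2m+1$, so $\Lambda(\delta(\gamma))=0$ for all of them by Proposition \ref{prop:backtrack} and Lemma \ref{lem:walk}. The part of $\gamma$ before $p_{2m-1}$ and the part after $p_{2m+3}$ are arbitrary. Hence $\Lambda$ vanishes on
\[
(V^{2m-1}v)\,u^2\,(vV^{2k-2m-3}),
\]
where the left factor is omitted if $m=0$ and the right factor if $m=k-1$.

Suppose that $m>0$. Since $Vv+\Sigma=V^2$, the induction hypothesis allows us to replace the left factor by $V^{2m}$. Next, for any $m$, interchanging $p$ and $q$ fixes $u^2$ and replaces $v$ by $e_q-e_r$. These two values of $v$ span $V$, so $\Lambda$ vanishes on $V^{2m}u^2V^{2k-2m-2}$. Finally, the three possible values $e_0^2$, $e_1^2$ and $(e_0-e_1)^2$ of $u^2$ span $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E_0,E_1$ be the basis dual to $e_0,e_1$. We identify noncommutative polynomials of degree $m$ in $E_0,E_1$ with linear forms on $V^m$. Put $C:=[E_0,E_1]$, a linear form on $V^2$ with kernel $\Sigma$. By Lemma \ref{lem:sym}, $\Lambda$ factors through the one-dimensional space $(V^2/\Sigma)^{\otimes k}$. So there is $\lambda\in\Lb(F)$ with
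\[
\Lambda(w)=\langle C^k,w\rangle\lambda\qquad(w\in V^{2k}).
\]
The Lie polynomial $C$ is primitive for the coproduct dual to the shuffle product. Hence
\[
\langle C^k,\ e_0e_1\shuffle(e_0e_1)^{k-1}\rangle=k\,\langle C,e_0e_1\rangle\,\langle C^{k-1},(e_0e_1)^{k-1}\rangle=k.
\]
Since $k\geq2$, this shuffle is proper, and $\Lambda$ vanishes on it by Proposition \ref{prop:std} (2). Thus $\lambda=0$.
\end{proof}

\subsection{The bound is attained}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $d=\lfloor(n-1)/2\rfloor$. All $\Li_{n_1,\dots,n_r}(t)$ of weight $n$ lie in $\cD_d\cL_n(F(t))$, by Theorem \ref{thm:main} if $n$ is even and by \cite[Theorem 1.1]{Rud} if $n$ is odd.

Map the free Lie algebra on $E_0,E_1$ to the Lie algebra dual to $\cL(F(t))$ by sending $E_a$ to the order of vanishing at $t=a$, which is a linear form on $\cL_1(F(t))$. For a homogeneous Lie polynomial $\psi$, the image of $\psi$ vanishes on the correlators with entries in $\{0,1\}$, and it takes the value $\langle\psi,w\rangle$ on $\Cor(e_tw)$ for every word $w$ in $e_0,e_1$. Both assertions follow by induction on the degree from \eqref{eq:cobracket}: the terms of $\Delta\Cor(e_tw)$ in which both factors contain $t$ are the terms $\Cor(e_tw')\wedge\Cor(e_tw'')$ with $w=w'w''$.

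Now take
\[
\psi:=\ad(C)^{d-1}\ad(E_0)^{n-2d}(C).
\]
It has degree $n$. It is nonzero because $n-2d>0$ and commuting elements of a free Lie algebra are proportional. It is an iterated bracket of $d$ elements of degree at least two, so its image vanishes on $\cD_{d-1}\cL_n(F(t))$ by Proposition \ref{prop:std} (4). Modulo proper shuffles, $V^n$ is spanned by the words beginning with $e_1$. Hence $\langle\psi,w\rangle\neq0$ for some $w=e_1e_0^{n_1-1}\cdots e_1e_0^{n_r-1}$, and then $\Li_{n_1,\dots,n_r}(t)\notin\cD_{d-1}\cL_n(F(t))$.
\end{proof}

\begin{rem}\label{rem:sym}
For $k\geq3$, Theorem \ref{thm:main} cannot be obtained by using only one-variable functions at the six arguments $t^{\pm1}$, $(1-t)^{\pm1}$, $(1-t^{-1})^{\pm1}$. Indeed, the nonzero Lie polynomial
\[
\ad(C)^{k-3}\bigl([[E_0,C],[E_1,C]]\bigr)
\]
is invariant under $\mathrm{SL}(V)$, so it has bidegree $(k,k)$ with respect to every basis of $V$. It therefore annihilates the symbols of all one-variable functions of weight $2k$ and depth less than $k$ at these six arguments, since each of them has bidegree $(2k-d,d)$ with $d<k$ in a suitable basis.
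\end{rem}

\appendix

\section{Proofs of the lemmas on depth and specialization}\label{sec:app}

The statements proved here are essentially contained in \cite[\S2.2]{MR}. We derive them from Proposition \ref{prop:std} in the form in which we have used them.

\begin{proof}[Proof of Lemma \ref{lem:depth}]
By \eqref{eq:I} and \eqref{eq:Li}, a multiple polylogarithm of depth $d$ is, up to sign, a correlator with $d+1$ nonzero entries minus a correlator with $d$ nonzero entries. Conversely, after a rotation and a rescaling, every correlator with exactly $d+1\geq2$ nonzero entries occurs as the first of these two terms. A correlator with one nonzero entry vanishes, because
\[
n\Cor(e_ae_0^n)=\Cor\bigl(e_a(e_0\shuffle e_0^{n-1})\bigr)=0.
\]
The first assertion follows by induction on $d$.

The second assertion is trivial for $d\geq n$. For $d<n$, take a nonzero correlator over $F(t)$ with at most $d+1$ nonzero entries. At least one entry is $0$. Rescale the entries so that all are finite at $y$ and one is nonzero there. Then Proposition \ref{prop:std} (3) applies, and the number of nonzero entries does not increase.
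\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sp}]
(1) One value occurs at least $k+1$ times among the $2k+1$ entries. After a translation this value is $0$, and Lemma \ref{lem:depth} applies.

(2) Let $y\in F$. If the entries do not all become equal at $t=y$, the claim is Proposition \ref{prop:std} (3). Otherwise they all lie in $\{t,y\}$, and both sides vanish by (1).

Let $y=\infty$. The claim is clear if $e_t$ does not occur in $w$, or if $w$ is a power of $e_t$. In the remaining case, divide all entries by $t$. The specialization is then a correlator with entries in $\{0,1\}$, which vanishes by (1). The right-hand side vanishes because $e_\infty=0$.

(3) By \eqref{eq:Li} and Lemma \ref{lem:depth},
\[
\Phi[a_1|\cdots|a_k]=(-1)^k\Cor(\{0\}^k,1,a_1,a_1a_2,\dots,a_1\cdots a_k)\quad\text{in }\Lb(F(t)).
\]
If no $a_i$ has a zero or a pole at $y$, we apply Proposition \ref{prop:std} (3). Otherwise the last $k+1$ entries do not all have the same order at $y$. Divide all entries by one of smallest order. The specialization then has at most $k$ nonzero entries, and so it vanishes in $\Lb(F)$.
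\end{proof}

\end{document}
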